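# A short proof of Bryant's classification of special Lagrangian 3-folds with pointwise symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bryant classified the special Lagrangian 3-folds in $\mathbb C^3$ whose second fundamental form has a nontrivial rotational symmetry at every point. We give a short, complete proof, based on differentiating the axis of symmetry once. One sum-of-squares identity handles four of the five possible groups. For the fifth, the foliation by quadrics appears because a moving Lagrangian plane has a quadratic Hamiltonian. The same formulas prove Bryant's theorem on ruled 3-folds.

## 1. Introduction

On $\mathbb C^3$ let $\langle\,,\rangle$ be the real inner product, $D$ the flat connection, $\omega(X,Y)=\langle iX,Y\rangle$ and $\Omega=dz_1\wedge dz_2\wedge dz_3$. A connected immersed 3-fold $x:L\to\mathbb C^3$ is *special Lagrangian* (SL) if $\omega$ and $\operatorname{Im}\Omega$ vanish on it. *Congruence* refers to translations and $\mathrm{SU}(3)$. The *fundamental cubic* of $L$ is
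$$C(X,Y,Z)=\langle D_XY,iZ\rangle ,$$
and $G_p\subset \mathrm{SO}(T_pL)$ denotes the stabilizer of $C_p$.

For a unit vector $u$, let $W_u$ be its Hermitian orthogonal complement. Define $j=j_u$ on $W_u$ by $\langle jX,Y\rangle=\operatorname{Re}\Omega(u,X,Y)$. For $u=(1,0,0)$ this is $j(z_2,z_3)=(-\bar z_3,\bar z_2)$. Thus $j^2=-1$, $ji=-ij$ and $\omega(X,jX)=0$. For a real 2-plane $H\subset W_u$,
$$\mathbb Ru\oplus H\text{ is SL}\iff jH=H. \tag{1}$$
To see this, use $\mathrm{SU}(3)$ to move $u$ and a unit vector of $H$ to the first two basis vectors. On such an $H$, the map $j$ is a quarter-turn.

### The examples

Call an immersed surface $u:\Sigma\to S^5$ a *link* if the cone over it is SL.

* For a link and a real $c\ne0$, put $L_{\Sigma,c}=\{\gamma u(y): y\in\Sigma,\ \gamma\in\mathbb C,\ \operatorname{Im}\gamma^3=c\}$; see [Has]. The unit sphere of $\mathbb R^3$ gives the Harvey–Lawson example $L_c$ [HL].
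* A *product* is $\mathbb Ru\times N$, where $N\subset W_u$ is a $j$-complex curve.
* A *twisted cone* [B1, B2] is the image of $(t,y)\mapsto \mathbf b(y)+tu(y)$, where $u$ is a link, $b$ is a real function on $\Sigma$, and
$$d\mathbf b=u\,{*db}-b\,{*du},\qquad {*d{*db}}+2b=0 .$$
* A *Lawlor–Harvey–Joyce (LHJ) 3-fold* [La, Har, J1] is an SL 3-fold containing an open piece of a quadric $Q$ that lies in a non-special affine Lagrangian 3-plane. We say that $Q$ *generates* it.

### The theorem

**Theorem A** (Bryant [B1, Theorems 1–5]). *Let $L$ be a non-planar SL 3-fold with $G_p\neq1$ for every $p$. On a dense open set, $G_p$ is conjugate to a single group, the* type *of $L$. The type is $\mathrm{SO}(2)$, $\mathbb Z_3$, $S_3$ or $\mathbb Z_2$; in particular it is never $A_4$.*

*(a) In type $\mathrm{SO}(2)$, $L$ is congruent to an open subset of some $L_c$.*

*(b) In type $\mathbb Z_3$, a dense open subset of $L$ is locally congruent to 3-folds $L_{\Sigma,c}$.*

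*(c) In type $S_3$, either $L$ is congruent to an open subset of a product, or a dense open subset of $L$ lies locally in twisted cones.*

*(d) Every open set on which $G_p\cong\mathbb Z_2$ is foliated by open pieces of quadrics in 3-planes. The 3-folds of type $\mathbb Z_2$ are exactly the LHJ 3-folds generated by nondegenerate quadrics other than round spheres. The maximally extended ones form a finite-dimensional family.*

It suffices to assume $G_p\ne1$ on a dense set, since Lemma 1 shows that this condition is closed. The quadrics left out of (d) give larger groups: spheres generate the $L_c$, while cones and cylinders generate cones and products. Bryant's remaining theorem, on ruled 3-folds, is Theorem B in §6.

### Previous proofs and what is new

The only proof of Theorem A that I know is Bryant's. It makes a separate moving-frame analysis for each group. For $S_3$ it quotes the classification of austere 3-folds [B2]. For $\mathbb Z_2$ it prolongs the structure equations to a closed system in six functions and applies Cartan's existence theorem. The further calculation showing that the leaves are quadrics is omitted there. Later work carries the programme to other settings, such as $\mathbb C^4$ [I] and affine hypersurfaces [LS]. For ruled 3-folds, Joyce [J2, §5] derived the defining equations in an elementary way when the direction map is an immersion.

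The theorems are Bryant's; what is new is the proof. It needs no prolongation, no Cartan existence theorem and no classification of austere submanifolds. Three short arguments replace them.

1. The identity $8r^2|a|^2+|T_a|^2=0$ treats $\mathrm{SO}(2)$, $\mathbb Z_3$, $S_3$ and $A_4$ together (Lemma 3). The immersion can then be integrated directly.
2. For $\mathbb Z_2$, the Codazzi equation forces a binary quartic to have two double roots. This gives a foliation by sections with Lagrangian planes (Proposition 7).
3. Such sections are quadrics for a purely symplectic reason, valid in every dimension (Lemma 6).

Several ingredients are borrowed, and are reproved here. The weight decomposition in Lemma 1 is Bryant's. The integration in Proposition 4 is in the spirit of Ros and Urbano [RU]. Proposition 7 uses the classical reduction-of-codimension argument; compare [E]. Lemma 6 reverses the construction of Lagrangians from level sets of a Hamiltonian, as used by Solomon and Yuval [SY]. Equation (7), and the use of the cross product $j$ for ruled 3-folds, come from Joyce [J1, J2].

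Besides textbook facts, including the list of finite subgroups of $\mathrm{SO}(3)$, we use the following.

**(F1)** SL 3-folds are minimal and real-analytic [HL]. The tensor $C$ is symmetric and traceless. By the Codazzi equation, so is $K=\nabla C$.

**(F2)** A real-analytic surface on which $\omega$ vanishes lies in a locally unique SL 3-fold [HL, Theorem III.5.5].

We use only the uniqueness in (F2), to know that a quadric determines the LHJ 3-fold it generates.

## 2. Axes

Let $C\neq0$ be a traceless cubic on Euclidean 3-space, with stabilizer $G\subset\mathrm{SO}(3)$. Call a unit vector $e$ an *axis* if $C(e,e,X)=0$ for all $X\in H=e^\perp$. Then $C$ is determined by
$$B=C(e,\cdot,\cdot)|_H,\qquad T=C|_H,\qquad \lambda=C(e,e,e)=-\operatorname{tr}B ,$$
and $T$ is traceless. We also view $B$ and $T_X=T(X,\cdot,\cdot)$ as symmetric endomorphisms of $H$.

**Lemma 1.** *If $G\neq1$, then $G$ is $\mathrm{SO}(2)$, $\mathbb Z_2$, $\mathbb Z_3$, $S_3$ or $A_4$. Moreover:*

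*(i) The rotation of order three about $e$ fixes $C$ iff $e$ is an axis and $B=-rI$ for some $r$. In that case $G=\mathrm{SO}(2)$ iff $T=0$, and $G=S_3$ iff $r=0$. If $G=A_4$, then $|T|/|r|$ is a universal positive constant.*

*(ii) $G=S_3$ iff $C(v,\cdot,\cdot)=0$ for some $v\neq0$.*

*(iii) The half-turn about $e$ fixes $C$ iff $C|_H=0$. In that case $e$ is an axis, $G=\mathrm{SO}(2)$ iff $B$ is scalar, and $G=S_3$ iff $\det B=0$.*

*Proof.* For any unit vector $e$, use coordinates $(z,w)\in\mathbb R\times\mathbb C$ on $\mathbb Re\oplus H$. As a harmonic polynomial,
$$C=r(2z^3-3z|w|^2)+(4z^2-|w|^2)\operatorname{Re}(c_1w)+z\operatorname{Re}(c_2w^2)+\operatorname{Re}(c_3w^3).$$
Rotation by $\vartheta$ about $e$ multiplies $c_k$ by $\exp(ik\vartheta)$. So a half-turn fixes $C$ iff $c_1=c_3=0$, and a rotation of order three fixes $C$ iff $c_1=c_2=0$. These are the criteria in (iii) and (i).

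Any other nontrivial rotation fixes $C$ iff all $c_k$ vanish. Then $C$ has a unique maximum point on the unit sphere, so $G=\mathrm{SO}(2)$.

Otherwise all nontrivial elements of the closed group $G$ have order two or three. So $G$ is finite, and is $\mathbb Z_2$, $\mathbb Z_3$, $\mathbb Z_2^2$, $S_3$ or $A_4$. A cubic fixed by the three coordinate half-turns is a multiple of $x_1x_2x_3$, which is $A_4$-invariant. This excludes $\mathbb Z_2^2$. It also shows that a cubic with group $A_4$, together with an axis of order three, is unique up to rotation and scale.

If $r=0$ in (i), rotate so that $c_3$ is real. Then $(z,w)\mapsto(-z,\bar w)$ fixes $C$, so $G=S_3$. Conversely, an involution in $S_3$ reverses $e$, which forces $r=0$. This proves (i) and (ii). Finally, in (iii) we have $B\ne0$, and the vectors $v$ with $C(v,\cdot,\cdot)=0$ are exactly those in $\ker B$. ∎

Let $L$ be a non-planar SL 3-fold. Let $L^\circ$ be the set of points near which the conjugacy class of $G_p$ is constant. By analyticity, $C\neq0$ on $L^\circ$.

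**Lemma 2.** *The set $L^\circ$ is open and dense. Near each of its points, $G_p$ is a fixed subgroup in a suitable smooth orthonormal frame. Hence the axes of symmetry can locally be chosen smoothly.*

*Proof.* This is the usual slice argument. In a local frame, $C$ is a smooth map to the space of cubics. The nearest-point projection $\pi$ onto the orbit of $C_{p_0}$ is smooth and equivariant near that orbit. Rotate the frame smoothly so that $\pi(C_p)=C_{p_0}$. Then $G_p\subset G_{p_0}$ for $p$ near $p_0$.

Equality holds if the two groups are conjugate. It also holds if $p_0$ is chosen, within any given open set, to minimize first the dimension and then the number of components of $G_{p_0}$. This gives density. ∎

Now let $e$ be a smooth field of axes. From here on $X,Y,Z$ lie in $H$, and $V$ is any tangent vector. Put
$$a=\nabla_ee\in H,\qquad SX=\nabla_Xe\in H .$$
The induced connection $\nabla'$ on $H$ satisfies $\nabla_VX=\nabla'_VX-\langle\nabla_Ve,X\rangle e$. Differentiating the four components of $C$ along $V$ by the Leibniz rule gives
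$$K(V,e,e,e)=d\lambda(V), \tag{2}$$
$$K(V,e,e,X)=\langle(\lambda I-2B)\nabla_Ve,X\rangle, \tag{3}$$
$$K(V,e,X,Y)=(\nabla'_VB)(X,Y)-T(\nabla_Ve,X,Y), \tag{4}$$
$$K(V,X,X,X)=(\nabla'_VT)(X,X,X)+3\langle\nabla_Ve,X\rangle B(X,X). \tag{5}$$
The definition of $C$ also gives
$$D_ee=a+i\lambda e,\qquad D_Xe=SX+iBX. \tag{6}$$

## 3. Symmetry of order three

**Lemma 3.** *Suppose $C\ne0$ and $B=-rI$ on an open set. Then $a=0$, $dr|_H=0$, $4rS=-dr(e)I$, and $S$ commutes with $j$.*

*Proof.* Here $\lambda=2r$. Since $K$ is symmetric, comparing (2) with (3), and (3) with (4), gives
$$dr(X)=2r\langle a,X\rangle,\qquad 4rS=-dr(e)I-T_a .$$
Let $X_1,X_2$ be an orthonormal basis of $H$. Since $K$ is traceless, (2) and (4) give
$$0=K(X,e,e,e)+\sum_kK(X_k,e,X_k,X)=dr(X)-\operatorname{tr}(T_XS).$$
Take $X=a$ and combine these three equations:
$$8r^2|a|^2=4r\,dr(a)=\operatorname{tr}(T_a\,4rS)=-|T_a|^2 .$$
Thus $ra=0$ and $T_a=0$.

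If $T=\operatorname{Re}(c_3w^3)$ is nonzero, then $X\mapsto T_X$ is an isomorphism from $H$ onto its traceless symmetric endomorphisms. Since $r$ and $T$ do not both vanish, $a=0$. Hence $dr|_H=0$, $4rS=-dr(e)I$, and $\operatorname{tr}(T_XS)=0$ for all $X$.

Where $r\neq0$, $S$ is scalar. Where $T\neq0$, $S$ is orthogonal to all traceless symmetric endomorphisms, so it is a combination of $I$ and $j$. ∎

**Proposition 4.** *Suppose $B=-rI$ with $r\ne0$ on an open set. There $L$ is locally congruent to some $L_{\Sigma,c}$, and to some $L_c$ if $T\equiv0$. The ratio $|T|/|r|$ is not a positive constant on any open subset.*

*Proof.* By Lemma 3, $a=0$ and $S=tI$, where $t=-dr(e)/(4r)$. So $\nabla e$ is symmetric, and locally $e$ is the gradient of a function $\sigma$. Take coordinates $(\sigma,y_1,y_2)$ with $e=\partial_\sigma$. Then $r$, and hence $\mu=t-ir\neq0$, depends only on $\sigma$. By (6),
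$$D_Xe=\mu X,\qquad D_ee=2ire .$$

The first equation shows that $x-e/\mu$ depends only on $\sigma$. By the second, its derivative is $f(\sigma)e$ for a complex function $f$. This derivative is also independent of $y$, whereas $D_Xe\neq0$ for $X\neq 0$. So $f=0$. After a translation, $\partial_\sigma x=e=\mu x$. Since $|x|=1/|\mu|$ depends only on $\sigma$, we obtain
$$x=\gamma(\sigma)u(y),\qquad |u|=1,\qquad \gamma'=\mu\gamma,\qquad|\gamma'|=1 .$$

Let subscripts denote $y$-derivatives. We have $u\in\mathbb Ce$ and $u_1,u_2\in\gamma^{-1}H$, so the cone over $u$ is Lagrangian. The quantity
$$\Omega(\partial_\sigma x,x_1,x_2)=\gamma'\gamma^2\cdot\Omega(u,u_1,u_2)$$
is real and nonzero. Its two factors depend on separate variables, so each has constant argument. Moving a constant phase from $u$ to $\gamma$ makes both real. Then $u$ is a link and $\operatorname{Im}\gamma^3$ is a constant $c$. Moreover $\gamma'\gamma^2=\pm|\gamma|^2$, so $\mu=\pm|\gamma|^2/\gamma^3$ and
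$$|r|=|c|\,|\gamma|^{-4}.$$
Hence $c\ne0$, and $L$ lies locally in $L_{\Sigma,c}$.

Next, $T(x_k,x_l,x_m)=|\gamma|^2\langle u_{kl},iu_m\rangle$. If $T\equiv0$, the cone over $u$ therefore has zero cubic. It is then part of an SL plane, which $\mathrm{SU}(3)$ moves to $\mathbb R^3$. This gives $L_c$.

In general $\langle x_k,x_l\rangle=|\gamma|^2\langle u_k,u_l\rangle$, so $|\gamma||T|$ is independent of $\sigma$. If $|T|/|r|$ were a positive constant, then $|\gamma^3|$ would be constant. This is impossible, because $\gamma^3$ moves along a straight line with nonzero speed. ∎

By Lemmas 1(i) and 2, it follows that **$G_p$ is never $A_4$ throughout an open set**.

**Proposition 5.** *Suppose $B=0$ and $C\neq0$ on an open set. If $S$ vanishes on an open subset, then all of $L$ is congruent to an open subset of a product. Near any point where $S\neq0$, $L$ lies in a twisted cone.*

*Proof.* By Lemma 3 and (6), $D_ee=0$ and $D_Xe=SX$, where $S$ commutes with $j$. In particular the integral curves of $e$ are straight lines.

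If $S=0$ on an open set, then $e$ is locally constant there. By analyticity, this constant vector is tangent to $L$ everywhere. So $\langle x,ie\rangle$ is constant. By (1), $L$ projects to a $j$-complex curve in $W_e$. This is the product case.

Where $S\neq0$, it is invertible. Take a small surface $\Sigma$ transverse to the lines, and put $u=e|_\Sigma$ and $\mathbf b=x|_\Sigma$. Then $\mathbf b+tu$ parametrizes $L$ locally. The map $u$ is an immersion with tangent planes $H$, so it is a link. In the metric induced by $u$, minimality gives $d{*du}=-2u\,dA$.

The $H$-component of $d\mathbf b$ is $S^{-1}du$. Since $S^{-1}$ is a combination of $I$ and $j$, and $j\,du=\pm{*du}$, we can write
$$d\mathbf b=u\,\alpha+f\,du-b\,{*du}$$
with real functions $f,b$ and a real 1-form $\alpha$. Replacing $\mathbf b$ by $\mathbf b-fu$ keeps the same lines and makes $f=0$. Then
$$0=d(d\mathbf b)=du\wedge(\alpha-{*db})+u\,(d\alpha+2b\,dA).$$
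The two terms take values in $H$ and $\mathbb Ru$, so both vanish. As $du$ has rank two, $\alpha={*db}$. Hence ${*d{*db}}+2b=0$, and we have a twisted cone. ∎

## 4. Symmetry of order two

**Lemma 6.** *Let a Lagrangian submanifold $L\subset\mathbb C^m$ be foliated by connected hypersurfaces $N_s$. Suppose $N_s\subset P_s$, where $P_s$ is a smooth family of affine Lagrangian planes and $P_s$ is nowhere tangent to $L$ along $N_s$. Then each $N_s$ is an open piece of a quadric in $P_s$.*

*Proof.* Parametrize $P_s$ by affine maps $\phi_s:\mathbb R^m\to P_s$ with linear parts $A=A_s$. A dot denotes $d/ds$. Differentiating $\omega(Av,Aw)=0$ shows that $\omega(\dot Av,Aw)$ is symmetric in $v$ and $w$. So, for fixed $s$, there is a polynomial $q$ of degree at most two with
$$dq_y(w)=\omega(\dot\phi_s(y),Aw).$$

Through any point of $N_s$ take a curve $\phi_s(y(s))$ in $L$ transverse to the leaves. Its velocity is $V=\dot\phi_s(y)+A\dot y$, so $dq_y(w)=\omega(V,Aw)$. This vanishes when $Aw$ is tangent to $N_s$, because $L$ is Lagrangian. Thus $q\circ\phi_s^{-1}$ is constant on $N_s$.

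Finally $dq_y\neq0$. Otherwise $V$ would be parallel to the Lagrangian plane $P_s$, and $P_s$ would be tangent to $L$. ∎

**Proposition 7.** *Suppose $T=0$ and $\det B\neq0$ on an open set. Then $H$ is integrable. Each leaf is an open piece of a nondegenerate quadric in a non-special Lagrangian plane, and its shape operator is a nonzero multiple of $B$.*

*Proof.* Consider the binary quartic $F(v)=K(v,v,v,v)$ on $H$. By (5) and the symmetry of $K$,
$$dF_v(X)=4K(X,v,v,v)=12\langle SX,v\rangle B(v,v).$$
Over $\mathbb C$, the form $B(v,v)$ vanishes on two distinct lines. On each of them $dF$ vanishes, and so does $F$ by Euler's identity. Each line is therefore a double root of $F$. Thus $F=3t\,B(v,v)^2$ for some real $t$. Differentiating in $v$ and comparing with the formula for $dF$ gives
$$S=tB .$$
In particular $S$ is symmetric, so $H$ is integrable. Along a leaf,
$$D_XY=\nabla'_XY+B(X,Y)\nu,\qquad \nu=(i-t)e .$$

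Put $P=H\oplus\mathbb R\nu$. Since $D$ is flat,
$$0=D_XD_YZ-D_YD_XZ-D_{[X,Y]}Z\equiv B(Y,Z)D_X\nu-B(X,Z)D_Y\nu \pmod P .$$
Given $X$, choose $Y,Z$ with $B(X,Z)=0\neq B(Y,Z)$. This shows that $D_X\nu\in P$. So $P$ is constant along each leaf, and the leaf lies in a translate of $P$.

The plane $P$ is Lagrangian. It is not special, because $i-t$ is not real. In particular it is not tangent to $L$. By Lemma 6 each leaf is locally a quadric.

The leaf has second fundamental form $B\otimes\nu$. Its Gauss curvature is therefore nonzero, which means that the quadric is nondegenerate. A surface of nonzero curvature lies in at most one quadric, so the local quadrics along a leaf coincide. ∎

For the converse we recall Joyce's construction.

**Proposition 8.** *Let $L$ be an LHJ 3-fold generated by $Q$. Near a smooth point of the given piece of $Q$, the cubic $C$ vanishes on a field of 2-planes $H$ extending $TQ$. Along $Q$, the corresponding $B$ is a nonzero multiple of the shape operator of $Q$.*

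*Proof.* Write $Q=\phi_0(\{q=0\})$, where $q$ is a quadratic polynomial on $\mathbb R^3$ and $\phi_0$ is affine with unitary linear part. Solve the ordinary differential equation
$$\dot\phi_s(y)=\overline{\det A}\;(A^*)^{-1}\operatorname{grad}q(y) \tag{7}$$
for affine maps $\phi_s$ with linear parts $A$. Then
$$\tfrac{d}{ds}(A^*A)=2\operatorname{Re}(\det A)\operatorname{Hess}q .$$
So $A^*A$ stays real, and the planes $P_s=\phi_s(\mathbb R^3)$ stay Lagrangian.

Put $n=(A^*A)^{-1}\operatorname{grad}q\in\mathbb R^3$. Then $An$ is normal to $Q_s=\phi_s(\{q=0\})$ in $P_s$, and $\dot\phi_s=\overline{\det A}\,An$. If $v,w$ span the tangent plane of $\{q=0\}$, then $Av,Aw,\dot\phi_s$ span a Lagrangian plane, and
$$\Omega(Av,Aw,\dot\phi_s)=|\det A|^2\det(v,w,n)\in\mathbb R\setminus\{0\}.$$
So the $Q_s$ sweep out an SL 3-fold. By (F2) it agrees locally with $L$.

For $X,Y,Z$ in $H=TQ_s$, both $D_XY$ and $Z$ are parallel to $P_s$. Hence $C(X,Y,Z)=0$. Since $P_0$ is Lagrangian but not special, its direction is $H\oplus\mathbb R(i-t)e$ for some real $t$. The second fundamental form of $Q$ has $ie$-component $B$, so it equals $B\otimes(i-t)e$. ∎

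## 5. Proof of Theorem A

Let $L$ be any non-planar SL 3-fold and $U\subset L$ a nonempty open set. Analyticity gives three continuation statements.

1. *If $G_p=\mathrm{SO}(2)$ on $U$, then $L$ is congruent to an open subset of some $L_c$, and $G_p\supset\mathrm{SO}(2)$ everywhere.* By Proposition 4, an open piece of $L$ lies in a copy of $L_c$. This is a closed analytic submanifold, so it contains all of $L$. It is $\mathrm{SO}(3)$-invariant, with isotropy $\mathrm{SO}(2)$ at every point.

2. *If $G_p=S_3$ on $U$, then $G_p\supset S_3$ everywhere.* By Lemma 1(ii), this is the analytic condition that $v\mapsto C(v,\cdot,\cdot)$ has rank less than three.

3. *If $G_p$ contains a half-turn on $U$, then it does so everywhere.* By Lemma 1(iii), the condition says that $C$ has a real linear factor. For a real cubic this is equivalent to reducibility over $\mathbb C$, which is defined by polynomial equations in the coefficients.

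Now assume $G_p\neq1$ everywhere. By Lemma 1 and §3, only $\mathrm{SO}(2)$, $\mathbb Z_3$, $S_3$ and $\mathbb Z_2$ can occur on $L^\circ$. By statements 1–3, only one of them does.

Statement 1 is (a). By Lemmas 1 and 2, Proposition 4 gives (b) and Proposition 5 gives (c).

On an open set where $G_p\cong\mathbb Z_2$, Lemma 1(iii) shows that $T=0$ and that $B$ is invertible and not scalar. Proposition 7 gives the foliation in (d). It also shows that $L$ is an LHJ 3-fold generated by a nondegenerate quadric other than a sphere.

Conversely, let such a quadric generate $L$. By Proposition 8 and statement 3, every $G_p$ contains a half-turn. So $L$ has a type, and that type is not $\mathbb Z_3$. At some point of the quadric, $B$ is invertible and not scalar. Lemma 1(iii) and statements 1 and 2 then exclude $\mathrm{SO}(2)$ and $S_3$. Hence the type is $\mathbb Z_2$.

Finally, by (F2) and analyticity, a maximally extended LHJ 3-fold is determined by a component of a generating quadric. The Lagrangian plane depends on nine parameters, and the quadric in it on nine more. So the family is finite-dimensional. ∎

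## 6. Ruled 3-folds

A *ruling* is a smooth foliation by straight line segments. The space of oriented lines $v+\mathbb Ru$ in $\mathbb C^3$ is
$$\Lambda=\{(u,v):|u|=1,\ \langle u,v\rangle=0\}.$$
Let $E\subset T\Lambda$ be the common kernel of $\theta=\omega(u,du)$ and $\tau=\omega(u,dv)$. Given a complex structure $J$ on $E$, call a surface $M$ in $\Lambda$ *holomorphic* if its tangent planes are complex lines in $E$.

**Theorem B** (Bryant [B1, Theorem 6]). *There is a complex structure $J$ on $E$ with the following properties.*

*(a) It is real-analytic, invariant under congruences, and Levi-flat: $d\theta$ and $d\tau$ vanish on complex lines.*

*(b) For each holomorphic surface $M$, the map $\Gamma=v+tu$ is an SL immersion on a dense open subset of $M\times\mathbb R$.*

*(c) Every ruled SL 3-fold arises locally in this way.*

*(d) A non-planar SL 3-fold has at most two rulings. If it has two, it is an LHJ 3-fold whose quadrics are doubly ruled.*

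*Proof.* (a) The vectors of $E$ are $(\dot u,\dot v)=(\xi,\eta-\langle\xi,v\rangle u)$ with $\xi,\eta\in W_u$. Define
$$J(\xi,\eta)=(j\xi,j\eta).$$
This is analytic and $\mathrm{SU}(3)$-invariant. Translation by $c\in\mathbb C^3$ acts by $(\xi,\eta)\mapsto(\xi,\eta-\langle c,u\rangle\xi)$, which commutes with $J$.

On the pair $(\xi,\eta),(j\xi,j\eta)$, the forms $d\theta$ and $d\tau$ take the values $2\omega(\xi,j\xi)$ and $\omega(\xi,j\eta)+\omega(\eta,j\xi)$. Both vanish, by the identity $\omega(X,jX)=0$ and its polarization.

(b) We have $\partial_t\Gamma=u$, and $d\Gamma(\xi,\eta)\equiv\eta+t\xi$ modulo $\mathbb Ru$. The map $(\xi,\eta)\mapsto\eta+t\xi$ is complex linear. On each tangent plane of $M$ it is nonzero for all but at most one $t$. Now apply (1).

(c) For a plane, use a ruling by parallel lines. Otherwise let $e$ be a local unit field along the ruling. Since $D_ee=0$, it is an axis with $\lambda=0$. By (2) and (3),
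$$K(e,e,e,e)=0,\qquad K(X,e,e,Y)=-2\langle BSX,Y\rangle .$$
So $B$ and $BS$ are both symmetric and traceless; equivalently, they anticommute with $j$.

Where $B\ne0$, it is invertible, and so $S$ commutes with $j$. On open sets where $B=0$ and $C\neq0$, Lemma 3 gives the same conclusion. By continuity it holds everywhere. Since $ji=-ij$, the map $X\mapsto D_Xe=SX+iBX$ commutes with $j$.

The map sending a point of $L$ to its line has differential
$$X\mapsto(\xi,\eta)=(D_Xe,\ X-\langle x,e\rangle D_Xe).$$
This is injective and complex linear on $H$. So the lines form a holomorphic surface.

(d) Locally $J$ extends to an analytic almost complex structure on $\Lambda$. Holomorphic surfaces are therefore analytic, by elliptic regularity. So rulings are analytic, and distinct rulings have distinct directions on a dense open set. We work in that set, at points where $C\neq0$.

Let $e_1,e_2$ be two ruling directions. Since $C(e_k,e_k,\cdot)=0$, the cubic vanishes on $H=\operatorname{span}(e_1,e_2)$. By Lemma 1(iii), the unit normal to $H$ is an axis with $T=0$. Its form $B$ is nonzero and satisfies $B(e_1,e_1)=B(e_2,e_2)=0$, so $\det B<0$. By Proposition 7, $L$ is an LHJ 3-fold, and its quadrics contain both rulings.

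A third ruling direction $e_3$ cannot lie in $H$, because $B(v,v)$ vanishes on only two lines. In coordinates dual to $e_1,e_2,e_3$, the cubic would then be a multiple of $x_1x_2x_3$. Its Laplacian $2(g^{23}x_1+g^{13}x_2+g^{12}x_3)$ must vanish, so the $e_k$ would be orthogonal. Then $G_p=A_4$ on an open set, which §3 excludes. ∎
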